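\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Mthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{Double Hooks and Fillings of Positive Braid Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gao--Shen--Weng theorem: a positive braid Legendrian link has infinitely many exact Lagrangian fillings unless it is built from unknots and standard ADE links. The proof reduces every such braid to a word of eight letters, whose fillings are distinguished by a computation with points and lines in a plane.
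\end{abstract}

\maketitle

\section{Introduction}

The Legendrian unknot with maximal Thurston--Bennequin number has a unique exact Lagrangian filling \cite{EP}. Links with infinitely many fillings were first found in 2020, among torus links \cite{CG1} and closures of $3$-strand braids \cite{CZ}. Three further developments concern the positive braid links studied here.

\begin{itemize}
\item \cite{GSW1,GSW2} Gao, Shen and Weng proved Main Theorem \ref{main} below. They use cluster structures on augmentation varieties, Donaldson--Thomas transformations, frieze varieties, and a long case analysis of braid words.
\item \cite{CN} Casals and Ng found infinitely many fillings for several families, including the links of type $\tilde{\mathrm D}_r$, and for links related to these by suitable saddle cobordisms. They compute the action of Legendrian loops on the contact dga.
\item \cite{CG2} Casals and Gao realized every cluster seed by a filling, using quivers with potential. Together with the classification of finite type braids in \cite{GSW1}, this gives a second proof of the theorem.
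\end{itemize}

The proof in this paper needs no cluster algebras, quivers or holomorphic curves, and it uses no previously known example of a link with infinitely many fillings.

\begin{Mthm}[Gao--Shen--Weng]\label{main}
Let $\Lambda$ be a positive braid Legendrian link. Either $\Lambda$ is Legendrian isotopic to a split union of unknots and connect sums of standard $\mathrm{ADE}$ links, or $\Lambda$ has infinitely many exact Lagrangian fillings, no two of which are Hamiltonian isotopic.
\end{Mthm}

Here a positive braid Legendrian link is the rainbow closure $\Lambda_\beta$ of a word $\beta$ in the generators $s_1,\dots,s_{n-1}$ of the $n$-strand braid group. Fillings are embedded and oriented, and Hamiltonian isotopies have compact support.

\begin{defn}\label{standard}
The \emph{standard $\mathrm{ADE}$ links} are the rainbow closures of the following words, on two strands in type $\mathrm A$ and on three strands otherwise.
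\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$\mathrm A_r$ & $\mathrm D_r$ & $\mathrm E_6$ & $\mathrm E_7$ & $\mathrm E_8$\\ \hline
$s_1^{r+1}$ & $s_1^{r-2}s_2s_1^2s_2$ & $s_1^3s_2s_1^3s_2$ & $s_1^4s_2s_1^3s_2$ & $s_1^5s_2s_1^3s_2$\\ \hline
\end{tabular}
\end{center}
\end{defn}

\begin{defn}
A \emph{hook} is a word $s_js_i^2s_j$ with $j=i\pm1$. A \emph{double hook} is a word
\[
s_js_i^2s_j\cdot s_ks_i^2s_k,\qquad j,k\in\{i-1,i+1\}.
\]
\end{defn}

The argument runs as follows. A double hook commutes with $s_i$, so a crossing $s_i$ can travel around its closure. In Section \ref{sec2} we show that this loop acts as $t\mapsto t+1$ on an explicit family of flag configurations, and that one filling excludes exactly the parameters $0$ and $-1$. Its iterates therefore give distinct fillings (Theorem \ref{hookthm}). In Section \ref{sec3} we pass this conclusion to every word that simplifies to a double hook (Theorem \ref{domthm}), and show that a prime word does so unless it is of type $\mathrm D$ or $\mathrm E$ (Proposition \ref{dichotomy}). Section \ref{sec4} deals with connect sums and completes the proof.

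Several ingredients come from earlier work. The invariant of fillings is the flag moduli space of a Legendrian weave \cite{CZ}, and our weaves are Demazure weaves \cite{CGGS} with rotations allowed. The foundational results we quote are listed in Section \ref{secfill}. Dominance and the double hooks, which have types $\tilde{\mathrm D}_4$ and $\tilde{\mathrm D}_5$, appear in \cite{GSW1}. Our loop is of the kind used in \cite{CG1,CN}, and the closures of double hooks are among the examples of \cite{CN}. The closest precedent for Section \ref{sec3} is Baader's classification of positive braids with definite Seifert form \cite{Baa}. Like him, we eliminate $s_1s_2s_1$ and $s_2s_3s_2$ and then join the two ends of the braid. His forbidden minors are subsurfaces up to smooth isotopy, whereas we need braid moves and deletions of letters. The simplifications offered here are the reduction of all cases to double hooks, the short arguments of Section \ref{sec3} that carry it out, and the computation of Section \ref{secloop}.

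\section{Flag Chains and Infinitely Many Fillings}\label{sec2}

\subsection{Chains of Flags}

A \emph{flag} is a complete flag $F=(F^1\subset\dots\subset F^{n-1})$ in $\bbC^n$. The \emph{$a$-pencil} through $F$ is the projective line of flags that agree with $F$ in every dimension other than $a$. A \emph{chain of type} $w=s_{a_1}\cdots s_{a_l}$ is a sequence of flags $F_0,\dots,F_l$ in which $F_{m-1}$ and $F_m$ are distinct members of one $a_m$-pencil. Let $M(w)$ be the set of such chains with $F_l=F_0$.

We use a standard consequence of the Bruhat decomposition. If $w$ is a reduced word for a permutation, then two flags are joined by a chain of type $w$ exactly when their relative position is that permutation, and the chain is then unique. Let $\Delta$ be a reduced word for the longest permutation. A chain of type $\Delta$ joins $B$ to $F$ exactly when they are \emph{opposite}, meaning that $F^a\cap B^{n-a}=0$ for all $a$. So an element of $M(\Delta\beta\Delta)$ is a tuple
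\[
(B;F_0,\dots,F_l),
\]
where $F_0,\dots,F_l$ is a chain of type $\beta$ and $B$ is opposite to $F_0$ and $F_l$.

Put $a^*=n-a$. Modulo braid relations we have $\Delta s_a=s_{a^*}\Delta$, and there are reduced words $D_a$ with
\[
\Delta=D_as_a=s_{a^*}D_a.
\]

\begin{lem}\label{pencil}
Let $B$ and $F$ be opposite, and let $G$ be the flag preceding $F$ in the chain of type $D_as_a$ from $B$ to $F$. Then $G$ is the only flag in the $a$-pencil through $F$ that is not opposite to $B$.
\end{lem}
\begin{proof}
The relative position of $B$ and $G$ is $D_a$. Any other flag in the pencil is joined to $B$, through $G$, by a chain of type $D_as_a$.
\end{proof}

We consider three \emph{moves} on words. Each move $w\to w'$ gives a partially defined map from $M(w)$ to $M(w')$.
\begin{enumerate}
\item A \emph{braid move} applies one braid relation. It replaces a subchain by the unique chain of the new type with the same endpoints.
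\item A \emph{rotation} carries a letter from one end of the word to the other. It shifts the starting point of a closed chain.
\item A \emph{contraction} replaces $s_as_a$ by $s_a$. It erases the middle flag of the corresponding subchain $F,F',F''$, and is defined when $F\ne F''$.
\end{enumerate}
The first two maps are bijections. The third is surjective, because a pencil has more than two points. Hence every sequence of moves $\sigma$ gives a partially defined \emph{surjection} $f_\sigma$.

\begin{defn}
A \emph{reduction} of $w$ is a sequence of moves $\sigma$ from $w$ to $\Delta\Delta$. We write $T(\sigma)\subset M(w)$ for the domain of $f_\sigma$.
\end{defn}

\begin{lem}\label{delete}
There is a sequence of moves from $\Delta s_a\beta\Delta$ to $\Delta\beta\Delta$ whose map is $(B;F_0,\dots,F_l)\mapsto(B;F_1,\dots,F_l)$, defined exactly when $F_1$ is opposite to $B$.
\end{lem}
\begin{proof}
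Use $\Delta s_a=D_as_as_a\to D_as_a=\Delta$ and Lemma \ref{pencil}.
\end{proof}

\subsection{Fillings from Reductions}\label{secfill}

Identify $\bbR^4$ with $T^*\bbR^2$. Let $q=(q_1,q_2)$ be the base point, with polar coordinates $(r,\theta)$. We quote three results.

\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item \cite[\S6]{STWZ}, \cite[\S2]{CN} The subset $\{q\neq0\}$ of $S^3$ is a standard neighborhood $J^1S^1$ of the unknot. If the graph of an $n$-valued function $g(\theta)$ is a diagram of $\Delta\beta\Delta$, then the link with this front is Legendrian isotopic to $\Lambda_\beta$. The cone over it is the graph of $d(r^2g)$.

\item \cite[\S\S2, 5]{CZ} Let $\Gamma$ be a graph in $\bbR^2$ with edges labeled by $1,\dots,n-1$. Suppose that each vertex is trivalent with a single label, or hexavalent with alternating labels $a,a+1$, or a crossing of edges whose labels differ by at least two. Then $\Gamma$ defines a Legendrian surface in $J^1\bbR^2$, called a \emph{weave}. Its front has $n$ sheets, and sheets $a$ and $a+1$ cross over the edges labeled $a$. At a trivalent vertex two sheets have the local form $\pm\operatorname{Re}\zeta^{3/2}$.

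Consider sheaves on $\bbR^2\times\bbR$ of microlocal rank one, microsupported on the weave, with stalk $0$ below the front and $\bbC^n$ above it. Taking stalks identifies them with \emph{flag labelings} of $\Gamma$. These assign a flag to each face, so that the flags on the two sides of an edge labeled $a$ are distinct members of an $a$-pencil.

\item \cite[\S3]{GKS} A compactly supported contact isotopy of $J^1\bbR^2\subset S^*\bbR^3$ induces an autoequivalence of the derived category of sheaves on $\bbR^3$. It moves microsupports by the isotopy, preserves microlocal rank, and leaves sheaves unchanged outside a compact set.
\end{enumerate}

The next proposition is the method of \cite[\S7]{CZ} for constructing and distinguishing fillings. We include the deduction for completeness.

\begin{prop}\label{invariant}
Each reduction $\sigma$ of $\Delta\beta\Delta$ gives an exact Lagrangian filling $L_\sigma$ of $\Lambda_\beta$. If $L_\sigma$ and $L_\tau$ are Hamiltonian isotopic, then $T(\sigma)=T(\tau)$.
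\end{prop}
\begin{proof}
\emph{The weave.} Over $r\le1$ take the sheets $aq_1+\epsilon_a$, for $1\le a\le n$ and small generic constants $\epsilon_a$. They cross over parallel chords, and on the unit circle they spell a reduced word for the longest permutation followed by its reverse. Append braid moves to $\sigma$ so that it ends at this word. Over $1\le r\le2$ draw the successive words of $\sigma$ as fronts with transverse crossings over concentric circles, from the outside in. Braid moves give hexavalent vertices or crossings. A contraction gives a trivalent vertex, with $\zeta=(r-r_0)+\sqrt{-1}(\theta-\theta_0)$. Over $r\ge2$ take the front $r^2g(\theta)$, with the same $g$ for all $\sigma$.

By uniqueness of reduced chains, a closed chain along the unit circle retraces itself, so it extends over the central disc. Thus $T(\sigma)$ is exactly the set of chains that occur on the unbounded faces of a flag labeling.

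\emph{The filling.} Double points of the projection to $T^*\bbR^2$ are critical points of the differences $h$ of two sheets. We remove them by multiplying the front by a nondecreasing function $\rho(r)>0$ that is constant for $r\le\frac12$ and equals $1$ for $r\geq3$. There are none over $r\le\frac12$. Elsewhere, a critical point of $\rho h$ satisfies
\[
\partial_\theta h=0,\qquad \rho'/\rho=-\partial_rh/h,
\]
where $h\neq0$ because the crossings are transverse. On the set $\{\partial_\theta h=0\}$, the ratio $\partial_rh/h$ is positive for $\frac12\le r\le1$ and for $r\ge2$. For the two sheets meeting at a trivalent vertex it is also positive near that vertex, since there the set is the ray $\zeta>0$. By compactness it is bounded everywhere else. So there are no double points once $\rho'/\rho$ is large on $[1,2]$.

By (W1), the projection $L_\sigma$ is an exact filling of $\Lambda_\beta$. It is a branched cover of the plane, so it is oriented and has no compact component. It misses the closed ray spanned by $dq_2$ in $T_0^*\bbR^2$, so it also lies in the complement of that ray, which is the symplectization of $\bbR^3$.

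\emph{Invariance.} A Hamiltonian isotopy from $L_\sigma$ to $L_\tau$ lifts to a Legendrian isotopy of the first weave, fixed outside a compact set. It ends at a lift of $L_\tau$ that agrees with the second weave near infinity, and hence everywhere. Extend it to a compactly supported contact isotopy. By (W2) and (W3), each flag labeling for $\sigma$ gives one for $\tau$ with the same flags on the unbounded faces, and conversely.
\end{proof}

\subsection{A Translating Loop Yields Infinitely Many Fillings}\label{secloop}

\begin{thm}\label{hookthm}
Let $\eta=s_js_i^2s_j\,s_ks_i^2s_k$ be a double hook on any number of strands. Then $\Delta\eta\Delta$ has reductions $\sigma_0,\sigma_1,\dots$ for which the sets $T(\sigma_m)$ are pairwise distinct.
\end{thm}
\begin{proof}
Two braid moves carry $s_i$ through a hook:
\begin{equation}\label{pass}
s_i\cdot s_js_is_is_j\ \to\ s_js_is_js_is_j\ \to\ s_js_is_is_j\cdot s_i.
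\end{equation}
Applying this to both hooks and then rotating once, we get a sequence of moves
\[
\lambda:\quad \Delta\eta\Delta=D_is_i\,\eta\,D_{i^*}s_{i^*}\ \to\ D_i\,\eta\,s_iD_{i^*}s_{i^*}\ \to\ s_{i^*}D_i\,\eta\,s_iD_{i^*}=\Delta\eta\Delta.
\]
Let $\sigma_0$ delete the letters of $\eta$ from left to right by Lemma \ref{delete}. Then $T(\sigma_0)$ consists of the tuples $(B;F_0,\dots,F_8)$ in which $B$ is opposite to all nine flags. Let $\sigma_m$ consist of $m$ copies of $\lambda$ followed by $\sigma_0$. We will construct $c(t)\in M(\Delta\eta\Delta)$, for $t\in\bbC$, such that
\begin{equation}\label{goal}
f_\lambda(c(t))=c(t+1),\qquad\quad c(t)\in T(\sigma_0)\iff t\ne0,-1.
\end{equation}
It follows that $c(t)\in T(\sigma_m)$ exactly when $t\neq-m,-m-1$, which proves the theorem.

\smallskip
\emph{Step 1: coordinates.} Let $E^a=\langle e_1,\dots,e_a\rangle$ be the standard flag. For $j=i\pm1$, the flags that agree with $E$ outside dimensions $i$ and $j$ are the incident (point, line) pairs of a projective plane $\Pi_j$. The point is $F^i$ and the line is $F^j$. Choose affine coordinates in which the point $(u,v)$ is
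\[
\begin{cases}
E^{i-1}+\langle e_i+ue_{i+1}+ve_{i+2}\rangle & \text{if } j=i+1,\\
E^{i-2}+\langle e_i+ue_{i+1},\ e_{i-1}+ve_{i+1}\rangle & \text{if } j=i-1.
\end{cases}
\]
In both planes the axis $P=\{v=0\}$ is the line $E^j$, and the pair $((x,0),P)$ is the same flag, which we call $F(x)$. Let $B(y)$ be the flag of the ordered basis
\[
e_n,\ \dots,\ e_{i+2},\ e_i+ye_{i+1},\ e_{i+1},\ e_{i-1},\ \dots,\ e_1.
\]
The flags $F(x)$ lie in one $i$-pencil and the flags $B(y)$ in one $i^*$-pencil. For a flag of $\Pi_j$, the condition $F^a\cap B(y)^{n-a}=0$ is automatic unless $a=i$ or $a=j$. In both planes, these two conditions say:
\begin{equation}\label{opp}
\text{the point is not on the line $u=y$, and the line is not vertical.}
\end{equation}
Here vertical means passing through the point at infinity of the $v$-axis.

\smallskip
\emph{Step 2: hooks are central projections.} Fix a line $P'$ and a point $O\notin P\cup P'$ in $\Pi_j$. For $A\in P$ let $Q$ be the line $AO$, and let $A'=Q\cap P'$. Then
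\[
H(A):\quad (A,P),\ (A,Q),\ (O,Q),\ (A',Q),\ (A',P')
\]
is a chain of type $s_js_i^2s_j$. Take another point $C\in P$, and precede $H(A)$ by the flag $(C,P)$. Put $R=CO$ and $C'=R\cap P'$. The first move in \eqref{pass} replaces $(A,P),(A,Q)$ by $(C,R),(O,R)$. The second replaces $(O,Q),(A',Q)$ by $(C',R),(C',P')$. The result is $H(C)$ followed by $(A',P')$. So passing $s_i$ through a hook keeps $O$ and $P'$, and replaces $A$ by $C$.

\smallskip
\emph{Step 3: the family.} Define $c(t)=(B(t+1);F_0,\dots,F_8)$ as follows.
\begin{itemize}
\item $F_0,\dots,F_4$ is the chain $H((t,0))$ in $\Pi_j$ with $P'=P$ and $O=(0,1)$. It starts and ends at $F(t)$.
\item $F_4,\dots,F_8$ is the chain $H((t,0))$ in $\Pi_k$ with $P'=\{v=2\}$ and with $O$ the point at infinity of the lines of slope $1$. It ends at the pair $((t+2,2),P')$.
\end{itemize}
By \eqref{opp}, the flag $B(t+1)$ is opposite to $F_0$ and to $F_4,\dots,F_8$ for every $t$. It fails to be opposite to one of $F_1,F_2,F_3$ exactly when the line through $(t,0)$ and $(0,1)$ is vertical, or $(0,1)$ lies on the line $u=t+1$. These cases are $t=0$ and $t=-1$. This proves the second half of \eqref{goal}.

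Now apply $\lambda$. By Lemma \ref{pencil} and \eqref{opp}, the flag preceding $F_0$ in the chain of type $D_is_i$ is $F(t+1)$. By Step 2, passing $s_i$ through $\eta$ replaces both hook chains by those starting at $(t+1,0)$. After the rotation, the closed chain starts at the flag that preceded $B(t+1)$ in the chain of type $D_{i^*}s_{i^*}$ from $F_8$. By Lemma \ref{pencil}, this is the member of the $i^*$-pencil not opposite to $F_8$, namely $B(t+2)$. Hence $f_\lambda(c(t))=c(t+1)$.
\end{proof}

\section{Infinitely Many Fillings for Prime Braids}\label{sec3}

\begin{defn}
Two words on $n$ strands are \emph{equivalent}, written $\beta\sim\gamma$, if they are related by braid moves and rotations. We say that $\beta$ \emph{dominates} $\gamma$, written $\beta\succeq\gamma$, if $\gamma$ is obtained from $\beta$ by equivalences and deletions of letters.
\end{defn}

A rotation of $\beta$ is realized by braid moves and a rotation of $\Delta\beta\Delta$:
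\begin{equation}\label{rot}
\Delta s_a\gamma\Delta=s_{a^*}\Delta\gamma\Delta\ \leftrightarrow\ \Delta\gamma\Delta s_{a^*}=\Delta\gamma s_a\Delta.
\end{equation}
These moves are Legendrian isotopies in $J^1S^1$. So by (W1), equivalent words have Legendrian isotopic rainbow closures.

\begin{thm}\label{domthm}
If $\beta$ dominates a double hook, then $\Lambda_\beta$ has infinitely many exact Lagrangian fillings up to Hamiltonian isotopy.
\end{thm}
\begin{proof}
Let $\eta$ be the double hook. By \eqref{rot} and Lemma \ref{delete}, there is a sequence of moves $\tau$ from $\Delta\beta\Delta$ to $\Delta\eta\Delta$. Following $\tau$ by the reductions of Theorem \ref{hookthm} gives reductions with domains $f_\tau^{-1}(T(\sigma_m))$. These are pairwise distinct because $f_\tau$ is surjective. Now apply Proposition \ref{invariant}.
\end{proof}

A word \emph{contains} another if the second is obtained from it by deleting letters, and \emph{contains it cyclically} if a rotation of the first does. Levels $a$ and $a+1$ are \emph{linked} in a word if it contains $s_as_{a+1}s_as_{a+1}$ cyclically. A word on $n\ge3$ strands is \emph{prime} if, in every equivalent word, levels $a$ and $a+1$ are linked for all $1\le a\le n-2$.

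\begin{prop}\label{dichotomy}
Let $\beta$ be a prime word that dominates no double hook. Then $n=3$, and $\beta$ is equivalent to a word of type $\mathrm D$ or $\mathrm E$ in Definition \ref{standard}.
\end{prop}

\subsection{Preparation}

Up to equivalence, the double hooks are the words
\begin{equation}\label{cyclichooks}
s_i^2s_{i+1}^2s_i^2s_{i+1}^2\qquad\text{and}\qquad s_{i-1}s_{i+1}s_i^2s_{i-1}s_{i+1}s_i^2.
\end{equation}
If $x$ and $x'$ are words in $s_{i+1},\dots,s_{n-1}$, then they commute with $s_{i-1}$, so
\begin{equation}\label{shift}
s_{i-1}s_i^2s_{i-1}\,x\,s_i\,x'\ \sim\ s_i^2\,x\,s_{i-1}s_is_{i-1}\,x'\ \sim\ s_i^2\,x\,s_is_{i-1}s_i\,x'\ \succeq\ s_i^2\,x\,s_i^2\,x'.
\end{equation}
This lets us push a hook from one level to the next until it meets a second hook.

\begin{lem}\label{push}
Let $2\le i\le n-2$, and let $y$ be a word in $s_i,\dots,s_{n-1}$. Suppose that in the word $s_iy$ levels $a$ and $a+1$ are linked for all $i\le a\le n-2$, and that $s_iy$ contains $(s_{n-1}s_{n-2}^2)^2$ cyclically. Then $s_{i-1}s_i^2s_{i-1}\,y$ dominates a double hook.
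\end{lem}
\begin{proof}
We use descending induction on $i$. If $i=n-2$, two letters $s_{i+1}$ cut the cyclic word $s_iy$ into two arcs, each containing $s_i^2$. One arc misses the initial letter. So $y$ contains the hook $s_{i+1}s_i^2s_{i+1}$, and we are done.

Let $i<n-2$. Since levels $i$ and $i+1$ are linked, the same reasoning shows that $y$ contains $s_{i+1}s_is_{i+1}$. Deleting all other letters $s_i$ turns $y$ into $xs_ix'$, where $x$ and $x'$ are words in $s_{i+1},\dots,s_{n-1}$ that both contain $s_{i+1}$. By \eqref{shift}, our word dominates $s_i^2xs_i^2x'$. If both $x$ and $x'$ contain $s_{i+1}^2$, we are done by \eqref{cyclichooks}.

Otherwise, after a rotation, we may assume that $x=vs_{i+1}v'$ with $v$ and $v'$ commuting with $s_i$. Put $y'=v'x'v$. Then
\[
s_i^2\,x\,s_i^2\,x'\ \sim\ s_i^2s_{i+1}s_i^2\,y'\ \sim\ s_{i+1}s_is_{i+1}^2s_i\,y'\ \succeq\ s_is_{i+1}^2s_i\,y'.
\]
The word $s_{i+1}y'$ is a rotation of $xx'$, which is $y$ with all letters $s_i$ deleted. So $y'$ satisfies the hypotheses for $i+1$.
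\end{proof}

\subsection{Proof of Proposition \ref{dichotomy} for 3-strand braids}

Here $\Delta=s_1s_2s_1=s_2s_1s_2$. Following Garside \cite{Gar}, write $\beta\sim\Delta^p\gamma$ with $p$ maximal and $\gamma$ a positive word. Subject to this, minimize the number $r$ of \emph{syllables} of $\gamma$, that is, of maximal runs of one letter. Since $\Delta s_a=s_{3-a}\Delta$, we may carry a letter from one end of $\gamma$ to the other, and its index changes exactly when $p$ is odd.

The braid $\Delta$ becomes either $s_1^2$ or $s_2^2$ on deleting the middle letter of one of its two words. Four alternating squares form a double hook. Therefore
\begin{equation}\label{count}
p+d\le3\quad\text{whenever $\gamma$ contains $d$ squares alternating between $s_1^2$ and $s_2^2$.}
\end{equation}

\emph{Case 1: $r\ge2$.} By minimality of $r$, the first syllable does not merge with the last when carried to the end. This means that $p+r$ is even.

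Suppose that $\gamma$ has at least three letters. A syllable of length one would form a factor $\Delta$ with its two neighboring letters, one of which may first have to be carried around. That contradicts the maximality of $p$. So \eqref{count} applies with $d=r$ and forces $(p,r)=(0,2)$, in which case the levels are not linked.

Hence $\gamma$ has two letters, and $p$ is even and at most $3$. Primeness excludes $p=0$, so $\beta\sim\Delta^2s_1s_2$.

\emph{Case 2: $r\le1$.} Now $\gamma=s_a^m$ with $m\geq0$. If $p\le1$, then $\beta$ is equivalent to a word in which $s_{3-a}$ occurs at most once, so it is not prime. Thus $p\in\{2,3\}$. Rotating one $\Delta$ past $\gamma$ if necessary, we may take $a=1$. By \eqref{count}, $\beta$ is equivalent to $\Delta^2s_1^m$, $\Delta^3$ or $\Delta^3s_1$.

It remains to recognize these words. For $a,b\ge2$ we have
\[
s_1^as_2s_1^bs_2\ \sim\ s_1^{a-2}\,\Delta\,s_1^{b-2}\,\Delta\ \sim\ \Delta^2s_1^{a-2}s_2^{b-2}.
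\]
So the words of types $\mathrm D_{m+4}$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ are equivalent respectively to
\[
\Delta^2s_1^m,\qquad \Delta^2s_1s_2,\qquad \Delta^2s_1^2s_2\sim\Delta^3,\qquad \Delta^2s_1^3s_2\sim\Delta^3s_1.
\]

\subsection{Proof of Proposition \ref{dichotomy} for braids of at least 4 strands}

We derive a contradiction. Choose $\beta$ in its equivalence class so as to minimize first the number of letters $s_1$, then the number of $s_2$, and then the number of $s_{n-1}$. Read $\beta$ cyclically, and call the arc between two consecutive letters $s_a$ an \emph{$a$-gap}. As $\beta$ is prime, at least two $a$-gaps contain $s_b$ whenever $|a-b|=1$. Our choice has three consequences.
\begin{enumerate}
\item No $1$-gap has exactly one $s_2$.
\item A $2$-gap with exactly one $s_3$ contains $s_1$.
\item If $n\ge5$, no $(n-1)$-gap has exactly one $s_{n-2}$.
\end{enumerate}
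Indeed, if one of these failed, commutations would produce a factor $s_1s_2s_1$, $s_2s_3s_2$ or $s_{n-1}s_{n-2}s_{n-1}$ respectively. A braid move on that factor would contradict minimality.

Call two $2$-gaps \emph{adjacent} if a single letter $s_2$ separates them. Distinct nonadjacent $2$-gaps are separated by at least two letters $s_2$ on each side. By (1), two $2$-gaps containing $s_1$ are never adjacent. In particular there are at least four $2$-gaps.

\smallskip
\emph{Claim: any two $2$-gaps containing $s_3$ are adjacent.} Suppose that $U\ne V$ contain $s_3$ and are not adjacent. If both contain $s_3^2$, then $\beta$ contains $s_3^2s_2^2s_3^2s_2^2$ cyclically, which is excluded by \eqref{cyclichooks}. So say that $U$ has exactly one $s_3$. By (2) it contains $s_1$. Let $W\neq U$ be another $2$-gap containing $s_1$, possibly equal to $V$. Neither $V$ nor $W$ is adjacent to $U$. Going once around $\beta$, we therefore meet $s_1$ and $s_3$ in $U$, then two letters $s_2$, then $s_1$ and $s_3$ in $V\cup W$, and then two more letters $s_2$. Since $s_1$ and $s_3$ commute, $\beta\succeq s_1s_3s_2^2s_1s_3s_2^2$. This is also excluded by \eqref{cyclichooks}, and the claim follows.

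\smallskip
Among four or more gaps, no three are pairwise adjacent. So exactly two $2$-gaps contain $s_3$, and a single letter $s_2$ separates them. The letters $s_4,\dots,s_{n-1}$ commute with $s_1$ and $s_2$, and $s_3$ commutes with $s_1$. Hence rotations and commutations give
\[
\beta\sim u\,x\,s_2\,x',
\]
where $u$ is a word in $s_1,s_2$, and $x,x'$ are words in $s_3,\dots,s_{n-1}$ that both contain $s_3$. Two letters $s_1$ in different $2$-gaps cut $\beta$ into two arcs, each containing $s_2^2$. One arc misses the displayed $s_2$, so $u$ contains $s_1s_2^2s_1$. Thus
\[
\beta\succeq s_1s_2^2s_1\,x\,s_2\,x'.
\]

If $n=4$, then $x=s_3^a$ and $x'=s_3^b$. When $a,b\ge2$, \eqref{shift} and \eqref{cyclichooks} give a double hook. Otherwise one of the relations $s_3s_2s_3^b=s_2^bs_3s_2$ and $s_3^as_2s_3=s_2s_3s_2^a$ turns $uxs_2x'$ into a word with a single $s_3$, contradicting primeness.

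If $n\ge5$, then (3) shows that $\beta$ contains $(s_{n-1}s_{n-2}^2)^2$ cyclically. So does $xx'$, which consists of the letters $s_3,\dots,s_{n-1}$ of $\beta$ in their cyclic order. For the same reason all adjacent levels from $3$ to $n-1$ are linked in $xx'$, and levels $2$ and $3$ are linked in $s_2xs_2x'$. Lemma \ref{push}, with $i=2$ and $y=xs_2x'$, now gives a double hook. This contradiction completes the proof of Proposition \ref{dichotomy}. \qed

\section{ADE Classification}\label{sec4}

Suppose that $\beta=\beta'\beta''$, where $\beta'$ is a word in $s_1,\dots,s_a$ and $\beta''$ is a word in $s_{a+1},\dots,s_{n-1}$. Regard $\beta'$ as a braid on the first $a+1$ strands and $\beta''$ as a braid on the last $n-a$ strands. Then $\Lambda_\beta$ is the \emph{connect sum} of $\Lambda_{\beta'}$ and $\Lambda_{\beta''}$ along the components through the shared strand. In the front, the inner factor shrinks to a small tangle inserted into the innermost strand of the outer factor.

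The Legendrian connect sum depends only on the Legendrian isotopy classes of the summands with their chosen components, and the standard unknot is its identity \cite{EH}. Call a link an \emph{$\mathrm{ADE}$ sum} if it is Legendrian isotopic to a split union of unknots and connect sums of standard $\mathrm{ADE}$ links. A connect sum of two $\mathrm{ADE}$ sums is then an $\mathrm{ADE}$ sum.

\begin{thm}\label{classification}
If $\beta$ dominates no double hook, then $\Lambda_\beta$ is an $\mathrm{ADE}$ sum.
\end{thm}
\begin{proof}
We use induction on $n$. For $n\le2$ the link is an unknot, a split union of two unknots, or a standard link of type $\mathrm A$. For $n\ge3$ and $\beta$ prime, apply Proposition \ref{dichotomy}.

Otherwise, replace $\beta$ by an equivalent word in which some levels $a$ and $a+1$ are not linked. After a rotation, every $s_a$ precedes every $s_{a+1}$. Commutations then bring $\beta$ to the form $\beta'\beta''$ above. Both factors have fewer than $n$ strands. Neither dominates a double hook, since $\beta$ dominates each of them. So $\Lambda_\beta$ is a connect sum of two $\mathrm{ADE}$ sums.
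\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
If $\Lambda_\beta$ is not an $\mathrm{ADE}$ sum, then $\beta$ dominates a double hook by Theorem \ref{classification}. By Theorem \ref{domthm}, $\Lambda_\beta$ has infinitely many exact Lagrangian fillings up to Hamiltonian isotopy.
\end{proof}

\end{document}
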